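\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\norm}{\|\cdot\|}
\newcommand{\co}{\operatorname{co}}
\newcommand{\e}{\mathrm e}
\newcommand{\ph}{\varphi^{\,\max}}

\begin{document}

\title{Multi-normed spaces: a short proof of the square-root bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dales and Polyakov deduced from Dvoretzky's theorem that the maximum multi-norm based on an infinite-dimensional normed space has rate of growth at least $\sqrt n$. We prove this theorem, with its sharp constant and over both scalar fields, from two elementary observations: the rate of growth is submultiplicative, and the expansion of one determinant shows that it is at least $\sqrt n/\e$. No Euclidean section, extremal ellipsoid, or summing operator is needed. An independent final section gives a single short proof of the characterizations of multi-norms by matrices and by Banach lattices.

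\smallskip
\noindent\emph{2020 Mathematics Subject Classification:} Primary 46B07; secondary 46B42, 47B10.

\noindent\emph{Key words and phrases:} multi-norm, maximum multi-norm, rate of growth, Hadamard's inequality, summing constant, Banach lattice.
\end{abstract}

\section{Introduction}

We first fix some notation and list the three elementary facts on which the proof rests. We then state the theorem and compare our argument with earlier ones.

\subsection{Basic notation}

The scalar field $\K$ is $\mathbb R$ or $\mathbb C$, and $D=\{\zeta\in\K:|\zeta|\le1\}$. We set $\N_n=\{1,\dots,n\}$. Throughout, $E$ is a normed space over $\K$, not necessarily complete, with closed unit ball $B$ and dual space $E'$. For a set $S$, the symbol $S^m$ denotes a Cartesian power.

\subsection{Convex hulls and determinants}

The convex hull of a subset $S$ of a linear space is $\co(S)$. We have
\begin{equation}\label{product}
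(\co S)^m=\co(S^m)\quad(m\in\N)\,.
\end{equation}
Indeed, the left-hand side is convex and contains $S^m$. Conversely, an $m$-tuple of convex combinations $\sum_k t_{ik}s_{ik}$ $(i\in\N_m)$ is the convex combination of the points $(s_{1,k_1},\dots,s_{m,k_m})$ with the weights $t_{1,k_1}\cdots t_{m,k_m}$.

Let $\Delta$ be an alternating $N$-linear form on $E$, and suppose that $x_i=\sum_{k=1}^r a_{ik}y_k$ for $i\in\N_N$. Expanding, and collecting the terms with the same set of indices, gives the \emph{Cauchy--Binet formula}
\begin{equation}\label{binet}
\Delta(x_1,\dots,x_N)=\sum_{k_1<\dots<k_N}\det(a_{i,k_j})_{i,j\in\N_N}\,\Delta(y_{k_1},\dots,y_{k_N})\,.
\end{equation}

\emph{Hadamard's inequality} bounds the modulus of a determinant by the product of the Euclidean lengths of its columns. Thus, for an $N\times N$ matrix with entries in $D$,
\begin{equation}\label{hadamard}
|\det(\zeta_{ij})|\le N^{N/2}\,.
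\end{equation}

\subsection{Summary}

Multi-norms were introduced by Dales and Polyakov in the memoir \cite{DP}. They attach to each normed space $E$ the numbers $\ph_n(E)$, which measure how large a multi-norm can be on $n$ vectors of the unit ball; the definitions are recalled in \S2.

The memoir develops a theory, and does not label any one result as its main theorem. We take this to be its sharp, universal estimate for $\ph_n(E)$. This is the concluding theorem of the chapter on the maximum multi-norm \cite[Theorem 3.58]{DP}, and it shows that every infinite-dimensional space carries inequivalent multi-norms. We shall prove it in the full form recorded in \cite[\S4.4]{DP}, where $\pi_1^{(n)}$ is the $1$-summing constant computed with $n$ vectors.

\begin{main}
Let $E$ be an infinite-dimensional normed space. Then
\[
\sqrt n\le\ph_n(E)=\pi_1^{(n)}(E')\le n\quad(n\in\N)\,.
\]
The lower bound is attained by $\ell^{\,2}$, and the upper bound by $\ell^{\,1}$.
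\end{main}

The substance is the lower bound, which is proved in \S3. The other assertions are routine, and are verified in \S2 and \S4. In \S5, which is not needed for the Main Theorem, we shall prove the two general structure theorems \cite[Theorems 2.35 and 4.56]{DP} together. No result of \cite{DP} is assumed, and the only theorem of functional analysis that we use is that of Hahn and Banach.

\subsection{History and acknowledgements}

The lower bound is obtained in \cite{DP} by applying Dvoretzky's theorem on almost spherical sections to $E'$. Klartag and Moshe \cite{KM} have recently given a new proof of Dvoretzky's theorem, based on the Brunn--Minkowski inequality in a space of matrices.

The simplest earlier route that we know of uses instead the lemma of Dvoretzky and Rogers \cite{DR}; see the proof of \cite[Lemma 1.3]{DJT}. It has four steps. By compactness, one chooses a contraction of maximal determinant from $\ell^{\,2}_N$ to an $N$-dimensional subspace of $E'$. A first-order perturbation at this maximum gives a trace inequality. An induction then selects orthonormal vectors, the $i^{\rm th}$ of which has an image of norm at least $1-(i-1)/N$. Finally, one lets $N\to\infty$ and returns to $E$ by duality.

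Our proof needs no extremal object, no perturbation, no selection of vectors, and no duality formula. It does not look for vectors on which the multi-norm is large. Rather, it assumes that the multi-norm is small on all of $B^n$, and substitutes this assumption into an arbitrary non-zero determinant. The resulting estimate loses a constant factor, which submultiplicativity removes.

The ingredients are not new, although we have not seen them combined in this way. The description of the maximum multi-norm in Proposition \ref{max} is from \cite[\S3.5.1]{DP}. The estimate in Lemma \ref{det} is the classical one for the coefficients of a Fredholm determinant, as in Grothendieck \cite{Gr}. The use of blocks to prove submultiplicativity, followed by the extraction of roots, is familiar from the theory of type and cotype; see Maurey and Pisier \cite{MP}.

Our argument also gives $\ph_n(E)\ge\sqrt n/\e$ whenever $\dim E\ge n$, so that the logarithm which is queried after \cite[Corollary 3.37]{DP} is unnecessary. We do not claim this estimate as new: it follows, with the better constant $1/\sqrt2$, from the inequalities for summing norms in \cite{TJ} that are collected in \cite[Proposition C.10]{ALPSW}. Likewise, the Dvoretzky--Rogers lemma gives better bounds than ours in finite dimensions. What we offer is a simpler proof.

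\section{The axioms and the maximum multi-norm}

In this section, we shall express $\ph_n(E)$ in terms of an inclusion between two convex sets.

\subsection{The axioms}

\begin{definition}\label{axioms}
For $n\in\N$, let $\norm_n$ be a norm on $E^n$, with $\norm_1=\norm$. The sequence $(\norm_n)$ is a \emph{multi-norm based on $E$} if the following hold for all $n\ge2$ and $x=(x_1,\dots,x_n)\in E^n$:
\begin{itemize}
\item[(A1)] $\|(x_{\sigma(1)},\dots,x_{\sigma(n)})\|_n=\|x\|_n$ for each permutation $\sigma$ of $\N_n$;
\item[(A2)] $\|(\alpha_1x_1,\dots,\alpha_nx_n)\|_n\le(\max_i|\alpha_i|)\,\|x\|_n$ for $\alpha_1,\dots,\alpha_n\in\K$;
\item[(A3)] $\|(x_1,\dots,x_{n-1},0)\|_n=\|(x_1,\dots,x_{n-1})\|_{n-1}$;
\item[(A4)] $\|(x_1,\dots,x_{n-1},x_{n-1})\|_n=\|(x_1,\dots,x_{n-1})\|_{n-1}$.
\end{itemize}
The \emph{maximum rate of growth} $\ph_n(E)$ is the supremum of $\|x\|_n$ over all $x\in B^n$ and all multi-norms based on $E$.
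\end{definition}

We call a map $R:E^n\to E^m$ \emph{row-special} if it has the form
\[
Rx=(\zeta_1x_{f(1)},\dots,\zeta_mx_{f(m)})
\]
for some $f:\N_m\to\N_n$ and $\zeta_1,\dots,\zeta_m\in D$. Such a map is linear.

\begin{lemma}\label{row}
Axioms {\rm(A1)--(A4)} hold if and only if $\|Rx\|_m\le\|x\|_n$ for all $m,n$, all row-special maps $R:E^n\to E^m$, and all $x\in E^n$.
\end{lemma}

\begin{proof}
Suppose that the axioms hold. We pass from $Rx$ to $x$ without decreasing the norm: remove the scalars by (A2), remove repeated indices by (A1) and (A4), and restore the missing entries and the order by (A3), (A2), and (A1). Conversely, the inequality gives (A2) by homogeneity. It gives the other three axioms because, in each of them, either tuple is a row-special image of the other.
\end{proof}

\subsection{The maximum multi-norm}

For $n\in\N$, set
\[
S_n=\{(\zeta_1y,\dots,\zeta_ny):\zeta_1,\dots,\zeta_n\in D,\ y\in B\}\,,\qquad K_n=\co(S_n)\,.
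\]
A row-special map $R:E^n\to E^m$ takes $S_n$ into $S_m$, and so
\begin{equation}\label{RK}
R(K_n)\subset K_m\,.
\end{equation}

\begin{proposition}\label{max}
The Minkowski functionals $\norm_n^{\max}$ of the sets $K_n$ form the largest multi-norm based on $E$, and
\begin{equation}\label{phi}
\ph_n(E)=\inf\{c>0:B^n\subset cK_n\}\le n\quad(n\in\N)\,.
\end{equation}
\end{proposition}

\begin{proof}
For $x\in B^n$, the point $x/n$ is the average of the $n$ points $(0,\dots,0,x_i,0,\dots,0)\in S_n$. Thus $K_n\subset B^n\subset nK_n$. Since $K_n$ is absolutely convex, $\norm_n^{\max}$ is a norm, and $\norm_1^{\max}=\norm$. These norms form a multi-norm by \eqref{RK} and Lemma \ref{row}.

Each point of $S_n$ is a row-special image of a point of $B$. Hence, for any multi-norm $(\norm_n)$, the closed unit ball of $\norm_n$ contains $S_n$, and so also $K_n$. Thus $\norm_n\le\norm_n^{\max}$, and \eqref{phi} follows.
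\end{proof}

\section{The lower bound}

We shall now compare the inclusions $B^n\subset cK_n$ for different values of $n$, and test them against a determinant.

\subsection{Two lemmas}

\begin{lemma}\label{sub}
Suppose that $B^m\subset bK_m$ and $B^n\subset cK_n$, where $b,c>0$. Then $B^{mn}\subset bcK_{mn}$.
\end{lemma}

\begin{proof}
Identify $(E^n)^m$ with $E^{mn}$. A point of $(S_n)^m$ has the form $(\zeta_{ij}y_i:i\in\N_m,\ j\in\N_n)$, and so it is a row-special image of a point $(y_1,\dots,y_m)\in B^m\subset bK_m$. By \eqref{RK}, $(S_n)^m\subset bK_{mn}$. Now \eqref{product} gives
\[
B^{mn}=(B^n)^m\subset c\,(\co S_n)^m=c\,\co\bigl((S_n)^m\bigr)\subset bcK_{mn}\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{det}
Suppose that $\dim E\ge N$ and $B^N\subset cK_N$, where $c>0$. Then $c\ge\sqrt N/\e$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, there are $\lambda_1,\dots,\lambda_N\in E'$ biorthogonal to some $N$ linearly independent vectors of $E$. Set
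\[
\Delta(x)=\det(\langle x_i,\lambda_j\rangle)\quad(x\in E^N)\,,\qquad M=\sup\{|\Delta(x)|:x\in B^N\}\,,
\]
so that $0<M<\infty$.

Take $x\in B^N$. By hypothesis, $x_i=c\sum_{k=1}^rt_k\zeta_{ik}y_k$ $(i\in\N_N)$ for some $y_k\in B$, $\zeta_{ik}\in D$, and $t_k\ge0$ with $\sum_kt_k=1$. By \eqref{binet} and \eqref{hadamard},
\[
|\Delta(x)|\le c^N\sum_{k_1<\dots<k_N}t_{k_1}\cdots t_{k_N}\,|\det(\zeta_{i,k_j})|\,|\Delta(y_{k_1},\dots,y_{k_N})|\le\frac{c^NN^{N/2}}{N!}\,M\,,
\]
because each product $t_{k_1}\cdots t_{k_N}$ occurs $N!$ times in the expansion of $(\sum_kt_k)^N=1$. Take the supremum over $x$, and cancel $M$, to obtain
\[
c^NN^{N/2}\ge N!\ge(N/\e)^N\,.\qedhere
\]
\end{proof}

\subsection{The theorem}

\begin{theorem}\label{lower}
Let $E$ be a normed space, and take $n,k\in\N$ with $\dim E\ge n^k$. Then
\[
\ph_n(E)\ge\e^{-1/k}\sqrt n\,.
\]
In particular, $\ph_n(E)\ge\sqrt n$ $(n\in\N)$ whenever $E$ is infinite-dimensional.
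\end{theorem}

\begin{proof}
Take $c>0$ with $B^n\subset cK_n$, and set $N=n^k$. By Lemma \ref{sub}, $B^N\subset c^kK_N$, and so $c^k\ge n^{k/2}/\e$ by Lemma \ref{det}. Take $k^{\rm th}$ roots, and apply \eqref{phi}. For the final assertion, let $k\to\infty$.
\end{proof}

\section{Summing constants and examples}

Here we check the remaining clauses of the Main Theorem. The arguments are essentially those of \cite{DP}.

\subsection{Summing constants}

For $\lambda=(\lambda_1,\dots,\lambda_n)\in(E')^n$, set
$\mu_{1,n}(\lambda)=\sup\{\|\sum_i\zeta_i\lambda_i\|:\zeta_1,\dots,\zeta_n\in D\}$. The \emph{$1$-summing constant} of $E'$ is
\[
\pi_1^{(n)}(E')=\sup\Bigl\{\sum_{i=1}^n\|\lambda_i\|:\mu_{1,n}(\lambda)\le1\Bigr\}\,.
\]

\begin{proposition}\label{dual}
For each normed space $E$ and $n\in\N$, we have $\ph_n(E)=\pi_1^{(n)}(E')$.
\end{proposition}

\begin{proof}
The dual of $(E^n,\norm_n^{\max})$ is $(E')^n$, and the dual norm of $\lambda$ is the supremum of $|\sum_i\langle x_i,\lambda_i\rangle|$ over $x\in S_n$, which is $\mu_{1,n}(\lambda)$. By the Hahn--Banach theorem,
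\[
\ph_n(E)=\sup\Bigl\{\Bigl|\sum_{i=1}^n\langle x_i,\lambda_i\rangle\Bigr|:x\in B^n,\ \mu_{1,n}(\lambda)\le1\Bigr\}\,.
\]
For fixed $\lambda$, the supremum over $x$ is $\sum_i\|\lambda_i\|$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $E=\ell^{\,1}$. The first $n$ coordinate functionals have norm $1$, and they form a tuple $\lambda$ with $\mu_{1,n}(\lambda)=1$. By Proposition \ref{dual} and \eqref{phi}, $\ph_n(\ell^{\,1})=n$.\qed
\end{example}

\begin{example}
Let $E=\ell^{\,2}$, and take $x\in B^n$. For $\varepsilon\in\{\pm1\}^n$, set $y_\varepsilon=\sum_j\varepsilon_jx_j$. Then $x$ is the average of the tuples $(\varepsilon_1y_\varepsilon,\dots,\varepsilon_ny_\varepsilon)$, and so
\[
\|x\|_n^{\max}\le2^{-n}\sum_\varepsilon\|y_\varepsilon\|\le\Bigl(2^{-n}\sum_\varepsilon\|y_\varepsilon\|^2\Bigr)^{1/2}=\Bigl(\sum_{j=1}^n\|x_j\|^2\Bigr)^{1/2}\le\sqrt n\,.
\]
With Theorem \ref{lower}, this gives $\ph_n(\ell^{\,2})=\sqrt n$.\qed
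\end{example}

This completes the proof of the Main Theorem.

\section{Matrices and Banach lattices}

We conclude with the two structure theorems. The characterization by matrices is proved in \cite[Theorem 2.35]{DP} by an algorithm that decomposes an arbitrary matrix. The representation in a Banach lattice is due to Pisier, and is quoted in \cite[Theorem 4.56]{DP} from \cite{MN}; see also \cite{CN,DLOT}.

The embedding below is not new: it is the case $p=\infty$ of that of Oikhberg \cite[Lemma 3.3 and Theorem 3.7]{O}, who attributes the statement in this case to McClaran. Our only observation is that its verification needs just row-special maps. The matrix inequality, which is a hypothesis in \cite{O}, thus becomes a consequence, and no decomposition is required.

\begin{theorem}
Take $L\in\N\cup\{\infty\}$, and let $m$ and $n$ range over the natural numbers not exceeding $L$. Let $\norm_n$ be a norm on $E^n$ for each such $n$, with $\norm_1=\norm$. Then the following are equivalent:
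\begin{itemize}
\item[\rm(a)] Axioms {\rm(A1)--(A4)} hold;
\item[\rm(b)] each row-special map $E^n\to E^m$ is a contraction;
\item[\rm(c)] $\|a\cdot x\|_m\le\|a\|\,\|x\|_n$ for each $x\in E^n$ and each scalar $m\times n$ matrix $a$, where $\|a\|=\max_i\sum_j|a_{ij}|$;
\item[\rm(d)] there are a Banach lattice $X$ and a linear isometry $J:E\to X$ such that
\[
\|x\|_n=\bigl\|\,|Jx_1|\vee\dots\vee|Jx_n|\,\bigr\|\quad(x\in E^n)\,.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) $\Leftrightarrow$ (b) The proof of Lemma \ref{row} applies, since it uses no tuple of length greater than $\max\{m,n\}$.

(b) $\Rightarrow$ (d) Let $\Gamma$ be the disjoint union over $m$ of the closed unit balls of the spaces $(E^m,\norm_m)'$, and write an element of $\Gamma$ as a tuple $\lambda=(\lambda_1,\dots,\lambda_m)$ of linear functionals on $E$. Let $X$ be the $\ell^{\,\infty}$-sum, over $\lambda\in\Gamma$, of the corresponding spaces $\ell^{\,1}_m$, with the coordinatewise lattice operations. For $y\in E$, let $Jy$ have the component $(\langle y,\lambda_i\rangle:i\in\N_m)$ at $\lambda$.

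Take $x\in E^n$ and $\lambda\in\Gamma$. For $i\in\N_m$, choose $f(i)\in\N_n$ and $\zeta_i\in D$ such that
$\langle\zeta_ix_{f(i)},\lambda_i\rangle=\max_j|\langle x_j,\lambda_i\rangle|$. Then
\[
\sum_{i=1}^m\max_{j\in\N_n}|\langle x_j,\lambda_i\rangle|\le\|(\zeta_1x_{f(1)},\dots,\zeta_mx_{f(m)})\|_m\le\|x\|_n\,.
\]
By the Hahn--Banach theorem, there is $\lambda\in\Gamma$ with $m=n$ and $\sum_i\langle x_i,\lambda_i\rangle=\|x\|_n$, and for this $\lambda$ equality holds throughout. So the supremum of the left-hand side over $\Gamma$ is $\|x\|_n$. For $n=1$, this says that $J$ maps $E$ isometrically into $X$; for general $n$, it is the required formula.

(d) $\Rightarrow$ (c) For each $i$, we have $|\sum_ja_{ij}Jx_j|\le\|a\|\,(|Jx_1|\vee\dots\vee|Jx_n|)$. Take the supremum over $i$, and then the norm.

(c) $\Rightarrow$ (b) A row-special map is given by a matrix $a$ with $\|a\|\le1$.
\end{proof}

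\end{document}
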